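\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{TheirThm}{Theorem}[section]
\newtheorem{Lem}[TheirThm]{Lemma}
\newtheorem{Prop}[TheirThm]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[TheirThm]{Definition}
\newtheorem{Eg}[TheirThm]{Example}

\theoremstyle{remark}
\newtheorem{Rmk}[TheirThm]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\PSL}{PSL}

\usepackage{hyperref}

\begin{document}

\title[Common tails and first returns]{Common tails and first returns for continued fractions of triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Schmidt, conjectured by Calta, Kraaikamp and Schmidt. For $n\ge 3$ and $0<\alpha<1$, the entropy of the continued fraction map $T_{3,n,\alpha}$ times the mass of its planar domain is the volume of the unit tangent bundle of $G_{3,n}\backslash\mathbb H$. Moreover, the natural extension of the first pointwise expansive power of this map is a first return map of the geodesic flow.

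The proof rests on an elementary analog of Serret's theorem: off a null set, two points are equivalent under the group exactly when their expansions have a common tail. It treats one value of $\alpha$ at a time, and needs neither the shape of the planar domain nor the entropy of any other map.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Schmidt's theorem, and a result on tails}
Let $m,n$ be integers with $2\le m\le n$ and $n\ge 3$. Put $\lambda_m=2\cos(\pi/m)$, $\lambda_n=2\cos(\pi/n)$ and $t=\lambda_m+\lambda_n$. The triangle group $G_{m,n}\subset\PSL_2(\mathbb R)$ is generated by the transformations
\begin{equation}\label{e:generators}
A\cdot x=x+t,\qquad B\cdot x=-\lambda_n-\frac1x,\qquad C\cdot x=\lambda_m-\frac1x .
\end{equation}
Calta, Kraaikamp and Schmidt \cite{CKSsync} attached to this group a family of continued fraction maps $T_{m,n,\alpha}$ on the intervals $\mathbb I=[(\alpha-1)t,\alpha t)$. For $m=3$ they constructed in \cite{CKSentropy} planar extensions of these maps, on domains $\Omega_{3,n,\alpha}$ with invariant measure $\mu$; definitions are in \S~\ref{s:back}. They conjectured the following statement and proved it for $n=3$. Schmidt \cite{Schmidt} proved it in general.

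\begin{Thm}[Schmidt]\label{t:main}
Let $n\ge 3$ and $0<\alpha<1$. Then
\[
h(T_{3,n,\alpha})\,\mu(\Omega_{3,n,\alpha})=\vol\bigl(T^1(G_{3,n}\backslash\mathbb H)\bigr)=\frac{2\pi^2(2n-3)}{3n}.
\]
Moreover, the geodesic flow on $T^1(G_{3,n}\backslash\mathbb H)$ has a cross section whose first return map is the natural extension of the first pointwise expansive power of $T_{3,n,\alpha}$.
\end{Thm}

We deduce both assertions from the next result, which we prove from the definition of the maps alone.

\begin{Thm}\label{t:tails}
Let $G=G_{m,n}$ and $T=T_{m,n,\alpha}$, with $0<\alpha<1$. There is a $G$-invariant Borel set $X\subset\mathbb R$ of full Lebesgue measure, on which $G$ acts freely, such that for $x,x'\in X\cap\mathbb I$,
\[
x'\in G\cdot x\quad\Longleftrightarrow\quad T^i(x)=T^{i'}(x')\ \text{ for some } i,i'\ge0 .
\]
\end{Thm}

\subsection{Motivation and related work}
For regular continued fractions, the analog of Theorem~\ref{t:tails} is Serret's classical theorem. Bowen and Series \cite{BowenSeries} proved such an orbit equivalence for their boundary maps, and it plays a basic part in the coding of geodesics, see \cite{Series}. Tail theorems are known for the nearest multiple continued fractions of the Hecke groups \cite{MayerMuehlenbruch, MayerStroemberg}, and the question is studied for Nakada's $\alpha$-continued fractions in \cite{NakadaNatsui}. Panti \cite{Panti} treats a large class of algorithms for the extended modular group. He shows that the tail property can fail, and he considers the almost everywhere version that we use. We have not found Theorem~\ref{t:tails} in the literature.

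We take from Arnoux \cite{Arnoux} and Arnoux--Schmidt \cite{AScross, AScomm} the way of placing a planar extension in the unit tangent bundle, and the idea of reading the entropy from the volume. The argument of \S~\ref{ss:natExt} also adapts one in \cite{AScomm}. The record times of \S~\ref{ss:records} are a two-sided version of the ladder epochs of a random walk \cite[Ch.~XII]{Feller}.

\subsection{The proof in \cite{Schmidt}}
That proof starts from two reductions in \cite{CKSentropy}: the first return statement follows from the volume identity, and the product $h\cdot\mu(\Omega)$ equals, for every $\alpha$, a certain integral over $\Omega_{3,n,1}$. Schmidt splits this integral into a known part and the corresponding integral for the Hecke group $G_{2,n}$. He then develops matching intervals, planar domains and the constancy of $h\cdot\mu(\Omega)$ for $m=2$. This carries him from $\alpha=1$ to $\alpha=1/2$, where Nakada's entropy formula for the Rosen fractions \cite{Nakada} applies.

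\subsection{Approach in this paper}
None of these steps is used here. An orbit of the planar extension marks points along a geodesic of $G\backslash\mathbb H$, and the issue is whether one geodesic can carry several such orbits. Theorem~\ref{t:tails} shows that almost surely it cannot. The first return statement follows directly, and the volume identity is a consequence of it.

To prove Theorem~\ref{t:tails}, we consider the set of $x$ for which $x$ and $C\cdot x$ have different tails. The relations $B^n=C^m=1$ force this set to be the image of itself under a strict contraction, so it is null.

From the earlier work on these maps we use only Theorem~\ref{t:CKS} below: the planar extension exists, and the map is eventually expansive. We do not reprove these two facts. The statement of Theorem~\ref{t:main} presupposes them, and the proof in \cite{Schmidt} uses them as well. Our other tools are Hopf's ergodicity theorem and Rohlin's entropy formula.

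\subsection{Outline}
Section~\ref{s:back} fixes notation and states the results we quote. Section~\ref{s:tails} proves Theorem~\ref{t:tails}. Section~\ref{s:returns} translates it into a statement about the geodesic flow, and Section~\ref{s:proof} completes the proof of Theorem~\ref{t:main}.

\section{Background}\label{s:back}

\subsection{The groups and the interval maps}
The group $G=G_{m,n}$ is Fuchsian, and $G\backslash\mathbb H$ has area $2\pi(1-1/m-1/n)$. One has $C=AB$ and $B^n=C^m=1$. The points of $G\cdot\infty$ are the \emph{cusps}. They form a countable set containing $0$, and we remove them from $\mathbb R$ without further mention.

Fix $0<\alpha<1$, and write
\[
\mathbb I=[\ell_0,r_0),\qquad \ell_0=(\alpha-1)t<0<\alpha t=r_0 .
\]
For real $x$, let $\bar x$ be the point of $\mathbb I$ congruent to $x$ modulo $t$. For $x\in\mathbb I$, take the least $l\ge1$ with $C^l\cdot x\notin\mathbb I$; one has $l<m$. The map $T=T_{m,n,\alpha}$ of \cite{CKSsync} is
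\begin{equation}\label{e:maps}
T(x)=\overline{C^l\cdot x}=M_x\cdot x,\qquad\text{where } M_x=A^kC^l \text{ with } k\ne0 .
\end{equation}
The \emph{cylinders} of $T$ are the sets on which $(k,l)$ is constant.

For $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\PSL_2(\mathbb R)$, the logarithm of the derivative of $M$ at $x$ is
\[
\tau(M,x)=-2\log|cx+d| .
\]
By the chain rule, $\tau(MN,x)=\tau(M,N\cdot x)+\tau(N,x)$. We put $\tau(x)=\tau(M_x,x)=\log|T'(x)|$. This function is \emph{bounded below}, because $\mathbb I$ is bounded and the bottom row of $A^kC^l$ depends only on $l$.

\subsection{Planar extensions and first expansive powers}
Set
\[
\mathcal T_M(x,y)=\Bigl(M\cdot x,\ \frac{-1}{M\cdot(-1/y)}\Bigr),\qquad d\mu=\frac{dx\,dy}{(1+xy)^2},
\]
and let $\mathcal T(x,y)=\mathcal T_{M_x}(x,y)$ for $x\in\mathbb I$. Each $\mathcal T_M$ preserves $\mu$. The following is contained in Theorems~1 and~10 and Proposition~2 of \cite{CKSentropy}, in the numbering of the arXiv version; their proofs draw on \cite{CKSerg}.

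\begin{TheirThm}[Calta--Kraaikamp--Schmidt]\label{t:CKS}
Let $m=3$, $n\ge3$ and $0<\alpha<1$.
\begin{enumerate}
\item[(a)] The domain $\Omega=\Omega_{3,n,\alpha}\subset\mathbb I\times\mathbb R$ satisfies $0<\mu(\Omega)<\infty$, and $\mathcal T$ is a bijection of $\Omega$ up to null sets.
\item[(b)] The map $T$ is eventually expansive: there is $q\ge1$ with $|(T^q)'|>1$ almost everywhere.
\end{enumerate}
\end{TheirThm}

The entropy $h(T)$ is taken with respect to $\nu$, the normalized projection of $\mu|_\Omega$ to $\mathbb I$. The \emph{first pointwise expansive power} of $T$ is
\[
U(x)=T^{e(x)}(x),\qquad e(x)=\min\{j\ge1 : |(T^j)'(x)|>1\}.
\]

The change of coordinates $(x,y)\mapsto(x,y/(1+xy))$ turns $\mu$ into Lebesgue measure and turns $\mathcal T_M$ into
\begin{equation}\label{e:planar}
\mathcal T_M(x,y)=\bigl(M\cdot x,\ (cx+d)^2y-c(cx+d)\bigr).
\end{equation}
\emph{From now on we use these coordinates}, and keep the names $\Omega$, $\mathcal T$ and $\mu$. We write $z=(x,y)$, and regard functions of $x$ as functions of $z$.

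\subsection{Geodesic flow, Arnoux's transversal, volume}\label{ss:flow}
We identify $T^1(G\backslash\mathbb H)$ with $G\backslash\PSL_2(\mathbb R)$ and denote cosets by square brackets. The geodesic flow is right multiplication by $g_s$, and Arnoux's transversal consists of the matrices $P(z)$, where
\[
g_s=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\qquad P(z)=\begin{pmatrix}x&xy-1\\1&y\end{pmatrix}.
\]
Every element of $\PSL_2(\mathbb R)$ with nonzero lower left entry is uniquely of the form $P(z)g_s$. Multiplying matrices gives
\begin{equation}\label{e:arnoux}
M\,P(z)\,g_{\tau(M,x)}=P(\mathcal T_M z).
\end{equation}

Let $u+iv=P(z)g_s\cdot i$ be the base point, and write the bottom row of $P(z)g_s$ as $v^{-1/2}(\sin\phi,\cos\phi)$ with $0<\phi<\pi$. Then
\[
x=u+v\cot\phi,\qquad y=\frac{\sin\phi\cos\phi}{v},\qquad s=\log\frac{\sin^2\phi}{v},
\]
so that $dx\,dy\,ds=v^{-2}\,du\,dv\,d\phi$. Thus $dx\,dy\,ds$ is Liouville measure, in the normalization of \cite{Schmidt} for which the volume is $\pi$ times the area:
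\begin{equation}\label{e:vol}
\vol\bigl(T^1(G\backslash\mathbb H)\bigr)=2\pi^2\Bigl(1-\frac1m-\frac1n\Bigr).
\end{equation}
By Hopf's theorem \cite{Hopf}, the geodesic flow is ergodic for this measure. A \emph{cross section} is a Borel set which almost every flow orbit meets in a nonempty discrete set of times.

\subsection{Rohlin's formula}\label{ss:rohlin}
Let $T$ be an interval map given by a M\"obius transformation on each of countably many cylinders, and let $\nu$ be an absolutely continuous invariant probability measure for which $\log|T'|$ is integrable. Suppose that the partition into cylinders has finite entropy, and that off a null set each point is determined by the sequence of cylinders its forward orbit visits. Then
\begin{equation}\label{e:rohlin}
h(T)=\int\log|T'|\,d\nu .
\end{equation}
See \cite{Rohlin} or \cite[\S~9.7]{VianaOliveira}. The formula is often stated with the logarithm of the Jacobian of $\nu$, which differs from $\log|T'|$ by a coboundary and has the same integral.

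\section{Equivalent points have common tails}\label{s:tails}

In this section $m$ and $n$ are arbitrary. We first describe the finite orbits of $B$ and $C$, then study the set where the tail property fails for the generators, and finally show that this set is null.

\subsection{Orbits of the elliptic generators}
Let $\omega$ be the measure $dx/|x|$.

\begin{Lem}\label{l:orbits}
The following hold.
\begin{enumerate}
\item[(i)] Each $C$-orbit contains exactly one negative point $w$, and
\[ C\cdot w>C^2\cdot w>\dots>C^{m-1}\cdot w>0. \]
Each $B$-orbit contains exactly one positive point $w$, and
\[ B\cdot w<B^2\cdot w<\dots<B^{n-1}\cdot w<0. \]
\item[(ii)] For $0<j<m$, the Jacobian of $C^j$ with respect to $\omega$ is at most $1$ on $(-\infty,0)$. For $0<j<n$, that of $B^j$ is less than $1$ on $(0,\infty)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $\sigma_j=\sin(j\pi/m)/\sin(\pi/m)$. Then $\sigma_{j+1}=\lambda_m\sigma_j-\sigma_{j-1}$ and $\sigma_j^2-\sigma_{j-1}\sigma_{j+1}=1$. By induction,
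\[
C^j\cdot(-u)=\frac{\sigma_{j+1}u+\sigma_j}{\sigma_ju+\sigma_{j-1}} .
\]
For $0<j<m$ the coefficients are nonnegative, so $C^j$ maps $(-\infty,0)$ onto the interval $(\sigma_{j+1}/\sigma_j,\ \sigma_j/\sigma_{j-1})$. As $j$ increases, these intervals tile $(0,\infty)$ from right to left, and their endpoints are cusps. This proves (i) for $C$.

The $\omega$-Jacobian of $C^j$ at $-u<0$ is
\[
\frac{u}{(\sigma_{j+1}u+\sigma_j)(\sigma_ju+\sigma_{j-1})}\le\frac1{\sigma_j^2}\le1 .
\]
If $m\ge3$, the first inequality is strict, since $\sigma_{j-1}$ and $\sigma_{j+1}$ do not both vanish. The statements for $B$ follow on conjugating by $x\mapsto-x$ and replacing $m$ by $n\ge3$.
\end{proof}

\subsection{The exceptional set}
For real $x,x'$, write $x\sim x'$ if $T^i(\bar x)=T^{i'}(\overline{x'})$ for some $i,i'\ge0$. This is an equivalence relation, and $x\sim A\cdot x$ for all $x$. Since $C=AB$, we always have $B\cdot x\sim C\cdot x$. We may therefore define a Borel set by
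\[
Z=\{x : x\not\sim C\cdot x\}=\{x : x\not\sim B\cdot x\}.
\]

\begin{Lem}\label{l:pairs}
The set $Z$ is disjoint from $\mathbb I$. Any $B$-orbit or $C$-orbit that meets $Z$ does so in exactly two points, one positive and one negative.
\end{Lem}

\begin{proof}
Let $x\in\mathbb I$. By \eqref{e:maps}, $T(x)=\overline{C\cdot x}$ if $C\cdot x\notin\mathbb I$, and $T(x)=T(C\cdot x)$ otherwise. In either case $x\notin Z$.

If $x$ were the only point of $Z$ in its $C$-orbit, we would have
\[
C\cdot x\sim C^2\cdot x\sim\dots\sim C^m\cdot x=x,
\]
contrary to $x\in Z$. The same holds for $B$. So an orbit that meets $Z$ does so at least twice. By Lemma~\ref{l:orbits}(i), it remains to show that a $C$-orbit has at most one positive point in $Z$, and that a $B$-orbit has at most one negative point in $Z$.

Let $x\in Z$ be positive, so that $x\ge r_0$. Its $B$-orbit contains a second point of $Z$. That point is negative, hence less than $\ell_0$. Since $B\cdot x$ is the least point of the orbit, $B\cdot x<\ell_0$. Adding $t$, we obtain
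\[
C\cdot x<r_0\le x .
\]
If $w$ is the negative point of the $C$-orbit of $x$, the sequence $C\cdot w,\dots,C^m\cdot w=w$ is decreasing, so it passes $r_0$ at most once. Thus $x$ is the only positive point of $Z$ in its $C$-orbit.

Now let $x\in Z$ be negative, so that $x<\ell_0$. Its $C$-orbit contains a positive point of $Z$, and $C\cdot x$ is the greatest point of this orbit, so $C\cdot x\ge r_0$. Subtracting $t$ gives $x<\ell_0\le B\cdot x$. If $w$ is the positive point of the $B$-orbit of $x$, the increasing sequence $B\cdot w,\dots,B^n\cdot w=w$ passes $\ell_0$ at most once. Thus $x$ is the only negative point of $Z$ in its $B$-orbit.
\end{proof}

\begin{Lem}\label{l:null}
The set $Z$ has Lebesgue measure zero.
\end{Lem}

\begin{proof}
Let $Z_+$ and $Z_-$ be the positive and negative parts of $Z$. Lemma~\ref{l:pairs} gives a bijection $Z_-\to Z_+$ which is piecewise a power of $C$, and a bijection $Z_+\to Z_-$ which is piecewise a power of $B$.

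A point of $Z_+$ is $C^j\cdot w$ for some $w<\ell_0$, so it is at most $C\cdot w<\lambda_m+1/|\ell_0|$. It is also at least $r_0>0$. Hence $\omega(Z_+)<\infty$. By Lemma~\ref{l:orbits}(ii),
\[
\omega(Z_+)\le\omega(Z_-)\le\omega(Z_+),
\]
and the second inequality is strict unless $\omega(Z_+)=0$. Therefore $\omega(Z_+)=\omega(Z_-)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:tails}}
Let $X$ be obtained from $\mathbb R$ by removing $G\cdot Z$ and the fixed points of all nontrivial elements of $G$; the latter include the cusps. Since $G$ is countable, $X$ has full measure. It is $G$-invariant, and $G$ acts freely on it. Every $x\in X$ satisfies $x\sim A\cdot x$ and $x\sim C\cdot x$. As $A$ and $C$ generate $G$, we get $x\sim M\cdot x$ for all $M\in G$. The converse implication holds because $T$ is piecewise given by elements of $G$. \qed

\begin{Eg}
Some null set must be excluded. For $(m,n,\alpha)=(2,4,1/2)$, the map $T$ fixes both $A^{-1}\cdot1=1-\sqrt2$ and $AC\cdot1=\sqrt2-1$. These points are equivalent under $G$ and have different tails.
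\end{Eg}

\section{From common tails to returns of the flow}\label{s:returns}

From here on $m=3$, so that Theorem~\ref{t:CKS} applies.

\subsection{One planar orbit per geodesic}
For $z\in\Omega$, define $S_j(z)$ for all $j\in\mathbb Z$ by $S_0(z)=0$ and $S_{j+1}(z)-S_j(z)=\tau(\mathcal T^jz)$. Thus $S_j(z)=\log|(T^j)'(x)|$ for $j\ge0$, and
\begin{equation}\label{e:cocycle}
S_{i+j}(z)=S_j(z)+S_i(\mathcal T^jz)\qquad(i,j\in\mathbb Z).
\end{equation}
By Theorem~\ref{t:CKS}(b), $S_q>0$ almost everywhere. Poincar\'e recurrence for $\mathcal T^{q}$ and $\mathcal T^{-q}$ then gives $S_{jq}\to\pm\infty$ almost everywhere as $j\to\pm\infty$. Since $\tau$ is bounded below, it follows that for almost every $z$
\begin{equation}\label{e:drift}
S_j(z)\to\pm\infty\quad\text{as } j\to\pm\infty .
\end{equation}

We remove from $\Omega$ a null Borel set that contains all exceptional points and is invariant under the countably many maps $\mathcal T_M$, $M\in G$. We may then assume that $\mathcal T$ is a true bijection of $\Omega$, and that every $z\in\Omega$ satisfies \eqref{e:drift} and has $x\in X$.

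\begin{Prop}\label{p:oneOrbit}
Let $z,z'\in\Omega$ and $s\in\mathbb R$. Then $[P(z)g_s]=[P(z')]$ if and only if $z'=\mathcal T^jz$ and $s=S_j(z)$ for some $j\in\mathbb Z$.
\end{Prop}

\begin{proof}
Sufficiency follows by iterating \eqref{e:arnoux}. Conversely, suppose that $MP(z)g_s=P(z')$ with $M\in G$. By \eqref{e:arnoux} and the uniqueness of the form $P(z)g_s$, we have $z'=\mathcal T_Mz$ and $s=\tau(M,x)$. In particular $x'=M\cdot x$, so Theorem~\ref{t:tails} gives $i,i'\ge0$ with $T^i(x)=T^{i'}(x')$.

Let $N\in G$ be the product of the matrices applied in the first $i$ steps of the orbit of $x$, and let $N'$ be the product for the first $i'$ steps of the orbit of $x'$. Then $N\cdot x=N'M\cdot x$. Since $G$ acts freely on $X$, we have $N=N'M$. Therefore
\[
\mathcal T^iz=\mathcal T^{i'}z'\qquad\text{and}\qquad S_i(z)=S_{i'}(z')+s .
\]
Put $j=i-i'$. The first equation gives $z'=\mathcal T^jz$, as $\mathcal T$ is bijective. The second, with \eqref{e:cocycle}, gives $s=S_j(z)$.
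\end{proof}

\subsection{Record times}\label{ss:records}
As $\tau$ may be negative, the flow need not visit the points of a $\mathcal T$-orbit in their given order. We keep only those at which the flow time reaches a new maximum.

\begin{Def}
An integer $j$ is a \emph{record time} of $z\in\Omega$ if $S_i(z)<S_j(z)$ for all integers $i<j$. Let $\Omega^*$ be the set of $z\in\Omega$ for which $0$ is a record time.
\end{Def}

By \eqref{e:cocycle}, $j$ is a record time of $z$ exactly when $\mathcal T^jz\in\Omega^*$.

\begin{Lem}\label{l:records}
The record times of each $z\in\Omega$ are unbounded above and below, and $\mu(\Omega^*)>0$. The first return map of $\mathcal T$ to $\Omega^*$ is the $\mu$-preserving bijection $\mathcal U(z)=\mathcal T^{e(x)}z$, which acts on the first coordinate by $U$.
\end{Lem}

\begin{proof}
By \eqref{e:drift}, for each real $L$ there is a least integer $j$ with $S_j(z)>L$. It is a record time, and it tends to $\pm\infty$ with $L$. So every orbit visits $\Omega^*$ infinitely often in both directions. Hence $\mu(\Omega^*)>0$, and the first return map is a measure preserving bijection. If $0$ is a record time, the next one is the least $j>0$ with $S_j(z)>0$, which is $e(x)$.
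\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{The cross section}
Let
\[
\Sigma=\{[P(z)] : z\in\Omega^*\},\qquad \rho(z)=S_{e(x)}(z)=\log|U'(x)|>0 .
\]
Fix $z\in\Omega^*$. By Proposition~\ref{p:oneOrbit}, the times $s$ with $[P(z)g_s]\in\Sigma$ are exactly the numbers $S_j(z)$ with $j$ a record time of $z$, and the point reached is $[P(\mathcal T^jz)]$. These numbers increase strictly with $j$ and tend to $\pm\infty$. It follows that $z\mapsto[P(z)]$ is a bijection from $\Omega^*$ to $\Sigma$. Under this bijection, the first return time of the flow to $\Sigma$ is $\rho$ and the first return map is $\mathcal U$.

Consequently the map
\[
\{(z,s) : z\in\Omega^*,\ 0\le s<\rho(z)\}\longrightarrow T^1(G\backslash\mathbb H),\qquad (z,s)\longmapsto[P(z)g_s],
\]
is injective, and its image is invariant under the flow. By \S~\ref{ss:flow} it carries $d\mu\,ds$ to Liouville measure on the image. The image thus has positive measure, and so it has full measure by Hopf's theorem. We conclude that $\Sigma$ is a cross section with induced measure $\mu|_{\Omega^*}$, that $\mathcal U$ is ergodic, and that
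\begin{equation}\label{e:roof}
\int_{\Omega^*}\rho\,d\mu=\vol\bigl(T^1(G\backslash\mathbb H)\bigr).
\end{equation}

\subsection{The first return map is the natural extension}\label{ss:natExt}
Let $\nu^*$ be the normalized projection of $\mu|_{\Omega^*}$ to $\mathbb I$. It is an absolutely continuous invariant measure for $U$, and $\mathcal U$ is an invertible extension of $(U,\nu^*)$. To see that it is the natural extension, we must show that, off a null set, $z\in\Omega^*$ is determined by the first coordinates of the points $\mathcal U^{-i}z$, $i\ge0$.

Choose $K$ so that the strip $|y|\le K$ contains more than half of the measure of $\Omega^*$. By the ergodic theorem, almost every backward $\mathcal U$-orbit visits this strip with frequency greater than $1/2$. Let $z,z'$ be two points with this property, and suppose that
\[
\mathcal U^{-i}z=(x_i,y_i),\qquad \mathcal U^{-i}z'=(x_i,y_i')\qquad\text{for all } i\ge0 .
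\]
The two orbits lie in the strip simultaneously for infinitely many $i$. The matrix applied by $\mathcal U$ depends only on the first coordinate, so \eqref{e:planar} gives
\[
|y_0-y_0'|=e^{S_{j_i}(z)}\,|y_i-y_i'|,
\]
where $j_i$ is the $i$th negative record time of $z$. By \eqref{e:drift}, the right side tends to zero along the simultaneous visits. Hence $z=z'$, and the second assertion of Theorem~\ref{t:main} is proved.

\begin{Rmk}
No choice is hidden in $\nu^*$: it is the only $U$-invariant probability measure absolutely continuous with respect to $\nu$. Indeed, starting from any $z\in\Omega$, iteration of $z\mapsto\mathcal T^{e(x)}z$ cannot jump over a positive record time, so it enters $\Omega^*$. The $U$-orbit of $\nu$-almost every point is therefore equidistributed for $\nu^*$.
\end{Rmk}

\subsection{The entropy}
By Lemma~\ref{l:records}, $\Omega$ is the disjoint union over $i\ge0$ of the sets $\mathcal T^i\{z\in\Omega^*: e(x)>i\}$. Since $\tau$ is bounded below and $\mu(\Omega)$ is finite, we may integrate $\tau$ over these sets and sum. With \eqref{e:roof}, this gives
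\begin{equation}\label{e:rohlinInt}
\int_\Omega\tau\,d\mu=\int_{\Omega^*}\sum_{i=0}^{e(x)-1}\tau(\mathcal T^iz)\,d\mu=\int_{\Omega^*}\rho\,d\mu=\vol\bigl(T^1(G\backslash\mathbb H)\bigr).
\end{equation}

It remains to check the hypotheses of \S~\ref{ss:rohlin}. By \eqref{e:rohlinInt}, $\tau$ is $\nu$-integrable. The digit $k$ in \eqref{e:maps} satisfies $|k|\le1+|C^l\cdot x|/t=O(e^{\tau(x)/2})$, so $\log|k|$ is $\nu$-integrable. As $l$ takes finitely many values, the partition into cylinders has finite entropy. Finally, suppose that the orbits of $x$ and $x'$ visit the same cylinders. For each $j\ge0$, the same M\"obius transformation gives $T^j$ at both points, so
\[
|x-x'|^2\,|(T^j)'(x)|\,|(T^j)'(x')|=|T^j(x)-T^j(x')|^2\le t^2 .
\]
Off a $\nu$-null set both derivatives tend to infinity by \eqref{e:drift}, which forces $x=x'$.

Rohlin's formula \eqref{e:rohlin}, together with \eqref{e:rohlinInt} and \eqref{e:vol}, now yields
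\[
h(T)\,\mu(\Omega)=\int_\Omega\tau\,d\mu=\vol\bigl(T^1(G_{3,n}\backslash\mathbb H)\bigr)=\frac{2\pi^2(2n-3)}{3n}.
\]
This completes the proof of Theorem~\ref{t:main}. \qed

\begin{Rmk}
The assumption $m=3$ entered only through Theorem~\ref{t:CKS}. Both conclusions of Theorem~\ref{t:main}, with the volume \eqref{e:vol}, thus hold for every $T_{m,n,\alpha}$ with $0<\alpha<1$ that is eventually expansive and has a planar extension of finite positive mass.
\end{Rmk}

\end{document}
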